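\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\re}{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Optimal bounds for the boundary Dirac eigenvalue]{Optimal integral bounds for the first boundary Dirac eigenvalue by the capacity potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raulot bounded the first Dirac eigenvalue of the inner boundary of a spin asymptotically flat manifold with nonnegative scalar curvature from below by the minimum of a function built from the capacity potential and the mean curvature. We replace the minimum by the $L^p$ mean with respect to the density of a first eigenspinor and look for the best constant. In dimensions $3$ and $4$ we determine it for every real $p$ outside $(2/3,1)$. In higher dimensions the interval $(0,1/3)$ is also left out. The main tool for positive exponents is a nonlinear decomposition of boundary spinors. Our optimality examples have minimal boundary. They also show that the eigenvalue does not control the capacity per unit area.
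\end{abstract}

\maketitle

\section{Introduction}

The spinorial proof of the Positive Mass Theorem has a counterpart for compact manifolds, due to Hijazi, Montiel and Zhang \cite{HMZ1}: if a compact spin manifold has nonnegative scalar curvature and mean convex boundary, the first Dirac eigenvalue of the boundary is at least half the minimum of its mean curvature. Raulot found an analogue for exterior domains.

Let $(M^n,g)$, $n\geq3$, be a connected, complete, asymptotically flat manifold with compact inner boundary $\Sigma=\coprod_j\Sigma_j$ and induced metric $\gamma$. Let $\nu$ be the unit normal pointing into $M$ and $H_g$ the corresponding mean curvature. The boundary capacity potential $\phi$ is the harmonic function equal to $1$ on $\Sigma$ and tending to $0$ at infinity. We set
\[
V:=-\frac{n-1}{n-2}\frac{\partial\phi}{\partial\nu}-\frac{H_g}{2},\qquad
\mathcal C_g(\Sigma,M):=-\frac1{(n-2)\omega_{n-1}}\int_\Sigma\frac{\partial\phi}{\partial\nu}.
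\]
If $M$ is spin, $\lambda_1(\D^j_\gamma)$ is the first nonnegative Dirac eigenvalue of $\Sigma_j$.

\begin{theorem}[\cite{R1}]\label{Raulot}
Assume that $M$ is spin, that its scalar curvature is nonnegative and that $V>0$ on $\Sigma$. Then, for every $j$,
\begin{equation}\label{min}
\lambda_1(\D_\gamma^j)\geq\min_{\Sigma_j}V .
\end{equation}
Equality holds exactly when $\Sigma$ is connected, $V$ is constant and $(M,\phi^{4/(n-2)}g)$ carries a nonzero parallel spinor.
\end{theorem}

The capacity is an integral quantity, so \eqref{min} relates it to the eigenvalue only when $\partial_\nu\phi$ is constant. The general case is raised as a question in \cite{R1}. This leads us to ask which means of $V$ can replace its minimum, and with which constants.

Several related results are known for fill-ins. Hijazi and Montiel \cite{HM} proved a weighted inequality for all boundary spinors. B\"ar \cite{B2} and Frenck, Hanke and Hirsch \cite{FHH} bounded the total mean curvature by intrinsic data and lower curvature bounds. Raulot \cite{R2} treated complete fill-ins. Chow \cite{Chow} extended the inequality of \cite{HM} to a one-parameter family and bounded the sum of the minimum and the average of the mean curvature.

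By a {\it first eigenspinor} we mean a solution of $\D_\gamma\psi=\lambda_1(\D^j_\gamma)\psi$ on $\Sigma_j$ with unit $L^2$ norm. For such a spinor, let
\[
\cM_p:=\Big(\int_{\Sigma_j}V^p|\psi|^2\Big)^{1/p}\quad(p\neq0),\qquad
\cM_0:=\exp\int_{\Sigma_j}(\log V)|\psi|^2 .
\]
These means increase with $p$, and they exceed $\min_{\Sigma_j}V$ unless $V$ is constant on $\Sigma_j$. Put $\fc_p:=1$ for $p\leq0$, $\fc_1:=1/2$, $\fc_p:=0$ for $p>1$, and
\begin{equation}\label{cp}
\frac1{\fc_p}:=\max_{0\leq s\leq1}\sqrt{1-s^2}\,\Big(\frac{(1+s)^q+(1-s)^q}{2}\Big)^{\frac1{q-1}},\qquad q:=\frac1{1-p},
\end{equation}
for $0<p<1$. Then $\fc_p<1$ for all $p>0$. For instance $\fc_{1/2}=3\sqrt6/8$ and $\fc_{2/3}=\sqrt3/2$. Our main estimate is the following.

\begin{theorem}\label{Main}
Under the assumptions of Theorem \ref{Raulot}, let $p\leq2/3$ or $p=1$. If $n\geq5$, assume also that $p\notin(0,1/3)$. Then, for every $j$ and every first eigenspinor,
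\begin{equation}\label{main}
\lambda_1(\D^j_\gamma)\geq\fc_p\,\cM_p .
\end{equation}
For $p=1$ one has, more precisely,
\begin{equation}\label{linear}
\lambda_1(\D^j_\gamma)\geq\frac12\big(\min_{\Sigma_j}V+\cM_1\big).
\end{equation}
Equality holds in \eqref{linear}, or in \eqref{main} with $p\leq 0$, if and only if it holds in \eqref{min}.
\end{theorem}

The case $p\leq-1$ and inequality \eqref{linear} follow quickly from the estimates of \cite{HM} and \cite{Chow}. For \eqref{linear}, what is new is its optimality. In fact, none of the above bounds can be improved, even for minimal boundaries.

\begin{theorem}\label{Optimal}
Let $n\geq3$. Consider complete, spin, asymptotically flat $n$-manifolds with one end, nonnegative scalar curvature and connected minimal boundary.
\begin{enumerate}
\item For every $p>0$ there is a sequence of such manifolds along which $\limsup\lambda_1(\D_\gamma)/\cM_p\leq\fc_p$.
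\item For every $a>0$ there is a sequence along which $\min_\Sigma V\to a$, $\cM_1\to a+2$ and $\lambda_1(\D_\gamma)\to a+1$.
\item There is a sequence along which $\lambda_1(\D_\gamma)|\Sigma|/\mathcal C_g(\Sigma,M)\to0$. More generally, for no real $p$ is $\lambda_1(\D_\gamma)$ bounded below by a fixed positive multiple of the $L^p$ mean of $V$ for the normalized area measure.
\end{enumerate}
Assertions (1) and (2) hold for every choice of first eigenspinors.
\end{theorem}

Since Schwarzschild exteriors give equality in \eqref{min}, the constant in \eqref{main} is optimal in every case covered by Theorem \ref{Main}. In all dimensions, the geometric mean $\cM_0$ is the largest power mean that can replace the minimum in \eqref{min} with no loss in the constant. By (2) and scaling, \eqref{linear} is the best bound in terms of $\min V$ and $\cM_1$, for every value of their ratio. By (3), the weight $|\psi|^2$ cannot be dropped, and the capacity inequality of \cite[Corollary 1.3]{R1} fails, even up to a constant factor, once $\partial_\nu\phi$ is allowed to vary.

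We have not determined the best constant for $2/3<p<1$, nor for $0<p<1/3$ when $n\geq5$. The two theorems place it in $[1/2,\fc_p]$.

The case $p=0$ yields bounds in which no eigenspinor appears. Let $\Lambda_j$ be the infimum of the first Dirac eigenvalue over the unit volume metrics conformal to $\gamma$ on $\Sigma_j$. It is positive when there are no harmonic spinors \cite{Lott}, and it equals $2\sqrt\pi$ if $\Sigma_j$ is a $2$-sphere \cite{B1}.

\begin{corollary}\label{Explicit}
Under the assumptions of Theorem \ref{Raulot}, for all $k\geq0$,
\[
\lambda_1(\D^j_\gamma)^{n-1+k}\int_{\Sigma_j}V^{-k}\geq\Lambda_j^{n-1}.
\]
\end{corollary}

Letting $k\to\infty$ gives back \eqref{min}. If $V$ attains its minimum only on a null set, every large $k$ gives a strictly better bound.

From \eqref{linear} we get a relation with the capacity which requires nothing of $\partial_\nu\phi$ or of the sign of $V$. For connected $\Sigma$, let $\varrho$ be the average of $|\psi|^2$ over an orthonormal basis of the first eigenspace, and put $\vartheta_\gamma:=|\Sigma|\min_\Sigma\varrho\in[0,1]$. This intrinsic number equals $1$ if $(\Sigma,\gamma)$ is homogeneous.

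\begin{corollary}\label{Capacity}
Let $(M^n,g)$ be a complete, spin, asymptotically flat manifold with nonnegative scalar curvature and compact connected boundary. Then
\[
\lambda_1(\D_\gamma)+\frac12\max_\Sigma H_g\geq\frac{\vartheta_\gamma}2(n-1)\frac{\omega_{n-1}}{|\Sigma|}\mathcal C_g(\Sigma,M)+\Big(1-\frac{\vartheta_\gamma}2\Big)\frac{n-1}{n-2}\min_\Sigma|\nabla\phi|.
\]
\end{corollary}

Section \ref{Compact} contains the estimates for compact manifolds, and Section \ref{ProofMain} transfers them to $M$. In Section \ref{Necks} we build thin shells pierced by many holes and compute the limit of their boundary spectrum. Theorem \ref{Optimal} is deduced in Section \ref{ProofOptimal}.

\section{Lower bounds for boundaries of compact manifolds}\label{Compact}

In this section $\Omega$ is a compact connected spin $n$-manifold with nonnegative scalar curvature. We denote by $\eta$ the inner unit normal of $\partial\Omega$ and by $2V$ its mean curvature, positive for Euclidean balls. Integrals are over $\partial\Omega$ unless otherwise stated.

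\subsection{Preliminaries on spinors}

We use the conventions of \cite[Section 2.2]{R1}. The boundary Dirac operator $\D$ is self-adjoint and anticommutes with Clifford multiplication by $\eta$. A harmonic spinor $\Phi$ on $\Omega$ satisfies
\begin{equation}\label{harmonic}
(\D-V)\Phi=-\nabla_\eta\Phi\ \text{ on }\partial\Omega,\qquad
\tfrac12\Delta|\Phi|^2\geq|\nabla\Phi|^2\geq\tfrac n{n-1}\big|\nabla|\Phi|\big|^2 ,
\end{equation}
by the Schr\"odinger--Lichnerowicz formula and the refined Kato inequality \cite{CGH}.

Let $\cK$ be the $L^2$ closure of the boundary values of smooth harmonic spinors. The orthogonal projection $\Pi$ onto $\cK$ is a pseudodifferential operator of order zero, namely the orthogonalized Calder\'on projection \cite{Seeley}. The two MIT boundary problems are uniquely solvable \cite{HMZ2,B2}. By Green's formula, $\cK$ is therefore the graph of a unitary map between the $L^2$ sections of the two eigenbundles of $\sqrt{-1}\,\eta\cdot$. Hence $\cK^\perp=\eta\cdot\cK$.

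Put $Q(\varphi):=\re\int\<(\D-V)\varphi,\varphi\>$. By \eqref{harmonic}, $Q\geq0$ on the smooth elements of $\cK$. For any $\alpha,\beta\in W^{1,2}$ the cross terms below cancel, and
\begin{equation}\label{identity}
\re\int\<\D(\alpha+\eta\cdot\beta),\alpha-\eta\cdot\beta\>=Q(\alpha)+Q(\beta)+\int V\big(|\alpha|^2+|\beta|^2\big).
\end{equation}
The next inequality is due to Hijazi and Montiel \cite{HM} for $t=0$, and to Chow \cite[Corollary 2.3]{Chow} for $t\geq 0$ and connected boundaries.

\begin{proposition}\label{Family}
If $t$ is a constant with $V+t>0$ on $\partial\Omega$, every smooth spinor $\varphi$ on $\partial\Omega$ satisfies
\begin{equation}\label{family}
\int(V-t)|\varphi|^2\leq\int\frac{|\D\varphi|^2}{V+t}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\varphi=\alpha+\eta\cdot\beta$ with $\alpha,\beta\in\cK$. The spinor $\varphi^*:=\alpha-\eta\cdot\beta$ has the same $L^2$ norm as $\varphi$, and $|\varphi|^2+|\varphi^*|^2=2(|\alpha|^2+|\beta|^2)$. So \eqref{identity} gives
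\[
\int(V-t)|\varphi|^2\leq\int\Big(2\re\<\D\varphi,\varphi^*\>-(V+t)|\varphi^*|^2\Big).
\]
Completing the square concludes the proof.
\end{proof}

\subsection{The geometric mean}

\begin{lemma}\label{Log}
Let $W$ be a positive smooth function on a closed spin manifold $(\Sigma,\gamma)$ such that
\begin{equation}\label{weighted}
\int_\Sigma W|\varphi|^2\leq\int_\Sigma W^{-1}|\D\varphi|^2\quad\text{for all }\varphi.
\end{equation}
Then $\lambda_1>0$, and every first eigenspinor satisfies $\int_\Sigma(\log W)|\psi|^2\leq\log\lambda_1$. If equality holds, then $\int_\Sigma(W-\lambda_1^2W^{-1})|\psi|^2=0$.
\end{lemma}

\begin{proof}
By \eqref{weighted}, $\D$ is invertible, and we rescale so that $\lambda_1=1$. Fix $s>0$ and solve $\D\varphi=\frac{sW}{1+sW}\psi$. Since $\|\D^{-1}\|=1$, we have $\|\varphi-\psi\|_{L^2}\leq\|\D\varphi-\psi\|_{L^2}$. Therefore
\begin{align*}
\int_\Sigma\frac{sW}{W+s}|\psi|^2&\leq\int_\Sigma\big(W|\varphi|^2+s|\varphi-\psi|^2\big)\\
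&\leq\int_\Sigma\big(W^{-1}|\D\varphi|^2+s|\D\varphi-\psi|^2\big)=\int_\Sigma\frac{s}{1+sW}|\psi|^2,
\end{align*}
where the first inequality holds pointwise. This reads
\[
J(s):=\int_\Sigma\frac{W^2-1}{(W+s)(1+sW)}|\psi|^2\leq0 .
\]
Now $\int_0^\infty J(s)\,ds=2\int_\Sigma(\log W)|\psi|^2$. If this number vanishes, then $J\equiv0$, and in particular $J(0)=0$.
\end{proof}

By conformal covariance, \eqref{weighted} means that $\lambda_1(W^2\gamma)\geq1$. Let $\gamma'=e^{2u}\gamma$, and let $\psi,\psi'$ be first eigenspinors of $\gamma,\gamma'$ with positive eigenvalues $\lambda_1,\lambda_1'$. Applying the lemma with $W=\lambda_1'e^u$, and then exchanging the two metrics, we get
\begin{equation}\label{monotone}
\int_\Sigma u|\psi|^2d\mu_\gamma\leq\log\frac{\lambda_1}{\lambda_1'}\leq\int_\Sigma u|\psi'|^2d\mu_{\gamma'}.
\end{equation}

\subsection{A nonlinear decomposition}

The proof of Proposition \ref{Family} used the relation $\int\<\alpha,\eta\cdot\beta\>=0$. For positive exponents we need a decomposition in which this relation holds with a weight depending on $|\beta|/|\alpha|$.

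Let $T$ be a positive continuous function on $[0,\infty]$, of class $C^1$ on $[0,1)$ and constant on $[1,\infty]$. Put $x(r):=rT'(r)/T(r)$. We call $T$ {\it admissible} if, on $[0,1)$ and for some constant $\kappa\in[1,\frac n{n-1}]$,
\begin{equation}\label{admissible}
\inf x>-\tfrac12,\qquad x\leq2,\qquad x^2r^2\leq\kappa(1+x)\big(\kappa-(2-\kappa)x\big).
\end{equation}

\begin{proposition}\label{Decomposition}
Let $T$ be admissible. Every smooth spinor $\psi$ on $\partial\Omega$ can be written $\psi=\alpha+\eta\cdot\beta$ with $\alpha,\beta\in W^{1,2}$ and
\[
\int T\Big(\frac{|\beta|}{|\alpha|}\Big)\<\alpha,\eta\cdot\beta\>=0,\qquad Q(\alpha)+Q(\beta)\geq0.
\]
\end{proposition}

\begin{proof}
{\it Existence.} In each fiber put $\zeta=\psi-\alpha$, $r=|\zeta|/|\alpha|$ and $\mathcal N(\alpha,\psi):=-T(r)\zeta$, with $\mathcal N(0,0)=0$. This map is unitarily equivariant. It is globally Lipschitz, because $x$ is bounded and vanishes for $r>1$. For a variation $d$ of $\alpha$, let $d_\zeta=\re\<d,\zeta\>/|\zeta|$ and $d_\alpha=\re\<d,\alpha\>/|\alpha|$. Then
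\[
\re\<\partial_\alpha\mathcal N(d),d\>=T\big(|d|^2+x\,d_\zeta(d_\zeta+rd_\alpha)\big).
\]
This is at least $T|d|^2/2$ if $0\leq x\leq2$, and at least $T(1+2x)|d|^2$ if $x<0$. So $\mathcal N$ is strongly monotone in $\alpha$, and the classical contraction argument for such maps applies. For small $\ep>0$, the fiberwise map $\alpha\mapsto\alpha-\ep\mathcal N(\alpha,\psi)$ has Lipschitz constant $\ell<1$. The iteration
\[
\alpha_0=0,\qquad\alpha_{i+1}=\Pi\big(\alpha_i-\ep\mathcal N(\alpha_i,\psi)\big)
\]
thus converges in $L^2$ to some $\alpha\in\cK$ with $\Pi\mathcal N(\alpha,\psi)=0$.

The commutator of $\Pi$ with $(1+\nabla^*\nabla)^{1/2}$ has order zero, so $\|\nabla\Pi\varphi\|_{L^2}\leq\|\nabla\varphi\|_{L^2}+C\|\varphi\|_{L^2}$. By equivariance and the chain rule, $\|\nabla\alpha_{i+1}\|_{L^2}\leq\ell\|\nabla\alpha_i\|_{L^2}+C$. Hence $\alpha\in W^{1,2}$. Define $\beta$ by $\eta\cdot\beta=\psi-\alpha$. Then $T\eta\cdot\beta\in\cK^\perp$. This gives the orthogonality relation, and shows that $\Xi:=T\beta$ lies in $\cK\cap W^{1,2}$.

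{\it Positivity.} Since $1+x>1/2$, the relation $|\Xi|/|\alpha|=rT(r)$ determines $r$, and hence $b:=1/T(r)$, as a function of $(\alpha,\Xi)$. The map $(\alpha,\Xi)\mapsto b^2\Xi$ is Lipschitz. Clifford multiplication is skew-Hermitian, so
\begin{equation}\label{QQ}
Q(\alpha)+Q(\beta)=\re\int\Big(\<(\D-V)\alpha,\alpha\>+\<(\D-V)\Xi,b^2\Xi\>\Big).
\end{equation}
By density, it suffices to prove that the right-hand side is nonnegative for every pair $\alpha,\Xi$ of smooth harmonic spinors on $\Omega$. This is clear if one of them is zero. Otherwise $u=|\alpha|$ and $v=|\Xi|$ are positive almost everywhere. By \eqref{harmonic}, the right-hand side of \eqref{QQ} is the outward flux of the Lipschitz vector field $Z=u\nabla u+b^2v\nabla v$.

With $y=2x/(1+x)$ we have $\nabla\log b^2=-y\nabla\log(v/u)$, and also $bv/u=r$. So \eqref{harmonic} gives
\[
\operatorname{div}Z\geq\kappa|\nabla u|^2+(\kappa-y)|b\nabla v|^2+yr\<\nabla u,b\nabla v\>.
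\]
The last condition in \eqref{admissible} is equivalent to $y^2r^2\leq4\kappa(\kappa-y)$. Hence $\operatorname{div}Z\geq0$.
\end{proof}

\subsection{Positive exponents}\label{Positive}

Let $0<p\leq2/3$, so that $1<q\leq3$. Put
\[
P(s):=\frac{(1+s)^q+(1-s)^q}2,\qquad O(s):=\frac{(1+s)^q-(1-s)^q}{2s}.
\]
Let $\bar s$ be a maximum point in \eqref{cp}, and set $\bar c=\sqrt{1-\bar s^2}$ and $\bar P=P(\bar s)$. Then $\fc_p^{-p}=\bar c^{\,p}\bar P^{1/q}$. Define
\[
T(r):=q\bar P-O(s(r)),\qquad s(r):=\frac{2r}{1+r^2}\ \text{ for }r\leq1,\quad s(r):=1\ \text{ for }r\geq1 .
\]
The following elementary lemma is proved in Appendix \ref{AppWeight}.

\begin{lemma}\label{Weight}
For $0\leq s\leq 1$,
\begin{equation}\label{tangent}
p\,\frac{\sqrt{1-s^2}}{\bar c}+\frac{P(s)}{q\bar P}\leq1 .
\end{equation}
If $n\leq4$ or $p\geq1/3$, then $T$ is admissible.
\end{lemma}

We can now prove the main estimate of this section. It holds for all eigenspinors, not only the first ones.

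\begin{theorem}\label{CompactMain}
Assume that $V\geq0$ on $\partial\Omega$. Let $0<p\leq2/3$, with $p\geq1/3$ if $n\geq5$. If $\D\psi=\lambda\psi$ with $\lambda>0$ and $\int|\psi|^2=1$, then $\lambda\geq\fc_p\big(\int V^p|\psi|^2\big)^{1/p}$.
\end{theorem}

\begin{proof}
Rescale so that $\lambda=1$, and decompose $\psi$ by Proposition \ref{Decomposition}. Put $e=|\alpha|^2+|\beta|^2$. Where $e>0$, let $s=s(|\beta|/|\alpha|)$ and define $c,\sigma$ by
\[
ce=|\alpha|^2-|\beta|^2,\qquad\sigma e=2\re\<\alpha,\eta\cdot\beta\>.
\]
Then $|\psi|^2=(1+\sigma)e$, $|\sigma|\leq s$ and $c\leq\sqrt{1-s^2}$. Proposition \ref{Decomposition} and \eqref{identity} give
\[
\int T\sigma e=0,\qquad\int Ve\leq\int ce .
\]
By Young's inequality and the convexity of $\sigma\mapsto(1+\sigma)^q$ on $[-s,s]$,
\[
\frac{V^p(1+\sigma)}{\bar c^{\,p}\bar P^{1/q}}\leq p\frac V{\bar c}+\frac{(1+\sigma)^q}{q\bar P}\leq p\frac V{\bar c}+\frac{P(s)+O(s)\sigma}{q\bar P}.
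\]
We multiply by $e$, integrate and use \eqref{tangent}:
\[
\fc_p^{\,p}\int V^p|\psi|^2\leq\int\Big(1+\frac{O(s)\sigma}{q\bar P}\Big)e=\int(1+\sigma)e-\frac1{q\bar P}\int T\sigma e=1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Main} and its corollaries}\label{ProofMain}

\begin{proof}[Proof of Theorem \ref{Main}]
For $0<\ep<1$, the metric $(\ep+(1-\ep)\phi)^{4/(n-2)}g$ has nonnegative scalar curvature and induces $\gamma$ on $\Sigma$. It is asymptotically flat after a dilation of the coordinates. Cutting along large coordinate spheres, which are mean convex, we obtain a compact manifold $\Omega$. Half of its mean curvature along $\Sigma$ is
\[
-(1-\ep)\frac{n-1}{n-2}\frac{\partial\phi}{\partial\nu}-\frac{H_g}2,
\]
which tends uniformly to $V$ as $\ep\to0$. We extend spinors on $\Sigma_j$ by zero to the rest of $\partial\Omega$, apply Section \ref{Compact} and let $\ep\to0$. Theorem \ref{CompactMain} gives \eqref{main} for the stated exponents in $(0,2/3]$. Proposition \ref{Family} shows that \eqref{family} holds on $\Sigma_j$ whenever $t\geq0$ and $V+t>0$ on $\Sigma$.

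Write $\lambda=\lambda_1(\D_\gamma^j)$ and $V_0=\min_{\Sigma_j}V$. Taking $t=0$, Lemma \ref{Log} gives $\lambda\geq\cM_0$, and hence \eqref{main} for all $p\leq0$. Taking $\varphi=\psi$ gives
\begin{equation}\label{tested}
\int_{\Sigma_j}\Big(V-t-\frac{\lambda^2}{V+t}\Big)|\psi|^2\leq0 .
\end{equation}
For $t=\lambda-V_0\geq0$ this yields $\cM_1\leq t+\lambda$, which is \eqref{linear}.

By unique continuation, $\psi\neq0$ on a dense subset of $\Sigma_j$. So equality in \eqref{linear} forces $V\equiv V_0=\lambda$ there. Equality in \eqref{main} for some $p\leq0$ gives $\cM_0=\lambda$. By Lemma \ref{Log}, \eqref{tested} is then an equality at $t=0$. Differentiating at $t=0$ gives $\cM_{-2}\geq\lambda=\cM_0$, and again $V\equiv\lambda$ on $\Sigma_j$. In both cases \eqref{min} is an equality. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Explicit}]
Let $d=n-1$ and $W=\Lambda_jV^{-k/d}(\int_{\Sigma_j}V^{-k})^{-1/d}$. The metric $W^2\gamma$ has volume $\Lambda_j^d$, so $\lambda_1(W^2\gamma)\geq1$. By Lemma \ref{Log},
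\[
\lambda_1(\D_\gamma^j)\geq\Lambda_j\,\cM_0^{-k/d}\Big(\int_{\Sigma_j}V^{-k}\Big)^{-1/d}.
\]
We conclude with $\cM_0\leq\lambda_1(\D^j_\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Capacity}]
If $V_0\leq0$, then \eqref{tested} still holds for all $t>\lambda-V_0$, because $\Sigma$ is connected. So \eqref{linear} is valid whatever the sign of $V$. Average it over an orthonormal basis of the first eigenspace, and put $f=\frac{n-1}{n-2}|\nabla\phi|$. We get
\[
\lambda+\frac12\max_\Sigma H_g\geq\min_\Sigma f+\frac12\int_\Sigma(f-\min_\Sigma f)\varrho .
\]
It remains to use $\varrho\geq\vartheta_\gamma/|\Sigma|$ and $\int_\Sigma f=(n-1)\omega_{n-1}\mathcal C_g(\Sigma,M)$.
\end{proof}

\section{Surfaces joined by many necks}\label{Necks}

The surfaces below are modelled on the classical picture of two sheets joined by small catenoidal necks, as in Lawson's doubly periodic surfaces \cite{Lawson}. In the limit the necks produce a zero order term in the Dirac operator. This is a familiar effect in homogenization; see \cite{KL} for a planar Dirac operator with concentrated mass.

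\subsection{The limit operator}\label{LimitOp}

Let $(S,\gamma_0)$ be a closed connected spin surface, with Clifford multiplication $\cl$, volume element $\omega=\cl(e_1)\cl(e_2)$ and Dirac operator $D_0$. For a metric $w^2\gamma_0$ we write spinors as $\psi=w^{-1/2}\Psi$. The eigenvalue equation becomes $D_0\Psi=\lambda w\Psi$, and $|\psi|^2d\mu=w|\Psi|^2d\mu_{\gamma_0}$.

We call $S$ {\it symmetric} if it comes with an orientation reversing isometric involution $\iota$ without fixed points, covered by a unitary involution $\cT$ of the spinor bundle which commutes with $D_0$. Then $\cT\omega=-\omega\cT$. A spinor is {\it even} if $\cT\Psi=\Psi$ and {\it odd} if $\cT\Psi=-\Psi$.

The unit sphere in $\mathbb R^3$ is symmetric, with $\cT\Psi(x)=\Psi(-x)$ on $\mathbb C^2$-valued functions. Its eigenvalues are the nonzero integers. The eigenspinors for $1$ are the constants, which are even, and those for $-1$ are odd. In what follows $S$ is symmetric and all functions and choices are $\iota$-invariant.

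Fix a smooth function $m>0$ on $S$. By \cite{GiL}, a closed connected surface with a smooth positive measure can be divided, for each large $N$, into $N$ sets of equal measure, each containing a ball and contained in a ball of radii comparable to $N^{-1/2}$. We apply this to $S/\iota$ and lift the result. For a sequence $\ep\to0$ we obtain partitions of $S$ into cells $Q_k$ with
\[
B(x_k,3\ep)\subset Q_k\subset B(x_k,C\ep),\qquad\int_{Q_k}m=\pi\tau ,
\]
where $\tau$ is a fixed multiple of $\ep^2$.

Choose isothermal coordinates $z$ at $x_k$ in which the conformal factor is $1+O(|z|^2)$. Cutting this factor off gives a conformal metric $\gamma_\ep$ which equals $|dz|^2$ for $|z|\leq\ep$ and equals $\gamma_0$ for $|z|\geq2\ep$. Then $\gamma_\ep\to\gamma_0$ in $C^1$, with bounded curvature. Its Dirac operator $D_\ep$ tends to $D_0$ in norm from $L^2$ to $W^{-1,2}$. On the flat discs, spinors are trivialized by parallel transport.

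Let $\rho=(1+o(1))\tau/2$ and $\varsigma=\pm1$. Remove the discs $\{|z|<\rho\}$ from two copies of $S$, and glue the copies by the maps $z\mapsto\varsigma\rho^2/\bar z$. This gives a closed conformal surface $S_\ep$. The Kelvin transform
\[
\Psi_1(z)=\frac\rho{|z|}\cl(e_r)\Psi_2(\varsigma\rho^2/\bar z),\qquad e_r=z/|z|,
\]
intertwines $D_\ep$ and $-\varsigma D_\ep$ up to the conformal factor. It commutes with the quaternionic structure, so it defines a spin structure on $S_\ep$. In the above notation, the Dirac operator of $S_\ep$ is represented by the self-adjoint operator $\cD_\ep=D_\ep\oplus(-\varsigma D_\ep)$, acting on $W^{1,2}$ pairs such that
\begin{equation}\label{transmission}
\Psi_1(z)=\cl(e_r)\Psi_2(\varsigma z)\quad\text{on the circles }C_k=\{|z|=\rho\}.
\end{equation}
With any smooth invariant metric in its conformal class, $S_\ep$ is symmetric for $\cT\oplus\cT$. We extend spinors by zero to the removed discs.

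\begin{lemma}\label{Gluing}
Assume that $\cD:=\begin{pmatrix}D_0&m\\ m&-\varsigma D_0\end{pmatrix}$ is invertible. Then $\cD_\ep$ is invertible for small $\ep$, and $\cD_\ep^{-1}\to\cD^{-1}$ in operator norm on $L^2(S)\oplus L^2(S)$.
\end{lemma}

\begin{proof}
We claim that if $\Psi^\ep$ and $\cD_\ep\Psi^\ep$ are bounded in $L^2$, then along a subsequence $\Psi^\ep\to\Psi^0$ strongly and $\cD_\ep\Psi^\ep\rightharpoonup\cD\Psi^0$. The claim implies the lemma. Indeed, since $\ker\cD=0$, it first shows that the $\cD_\ep^{-1}$ exist and are uniformly bounded. It then shows that $\cD_\ep^{-1}F_\ep\to\cD^{-1}F$ whenever $F_\ep\rightharpoonup F$. As $\cD^{-1}$ is compact, the convergence holds in norm.

Write $\Psi=\Psi^\ep$, let $A_k=\{\rho<|z|<\ep\}$, and denote the mean over a set $A$ by $[\,\cdot\,]_A$. In a suitable frame, $D_\ep(f,h)=(2\partial h,-2\bar\partial f)$ and $\cl(e_r)(f,h)=(e^{-i\theta}h,-e^{i\theta}f)$. Let $f_l(r)$ be the Fourier coefficients of $f$. Those of $2e^{-i\theta}\bar\partial f$ are $F_l=f_l'-lf_l/r$, and
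\[
f_l(\rho)=(\rho/r)^lf_l(r)-\int_\rho^r(\rho/t)^lF_l(t)\,dt .
\]
For $l\geq0$, the square of the modulus of the integral is at most $\log(\ep/\rho)\int_\rho^\ep|F_l|^2t\,dt$. The same holds for the coefficients $h_l$ with $l\leq0$. By \eqref{transmission}, the remaining modes on $C_k$ are, up to sign, modes of these two types on the other sheet. Averaging in $r$, we find
\begin{gather*}
[|\Psi|^2]_{C_k}\leq C\ep^{-2}\int_{A_k}|\Psi|^2+C|\log\ep|\int_{A_k}|\cD_\ep\Psi|^2,\\
\big|[\Psi]_{C_k}-[\Psi]_{A_k}\big|^2\leq C|\log\ep|\int_{A_k}|\cD_\ep\Psi|^2 .
\end{gather*}
For a test pair $\Theta\in W^{1,2}(S)$ we have
\[
\big[|\Theta-[\Theta]_{A_k}|^2\big]_{C_k}\leq C|\log\ep|\int_{|z|<\ep}|\nabla\Theta|^2 .
\]
Here the zero mode is treated as above, and the other modes by the trace inequality on the disc of radius $\rho$.

Green's formula and \eqref{transmission} give, for the $L^2$ products,
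\begin{multline*}
(\cD_\ep\Psi,\Theta)=\big(\Psi,(D_\ep\oplus-\varsigma D_\ep)\Theta\big)\\
+\sum_k\int_{C_k}\Big(\<\Psi_2(\varsigma z),\Theta_1(z)\>+\<\Psi_1(\varsigma z),\Theta_2(z)\>\Big).
\end{multline*}
Since $\rho=O(\ep^2)$, the three estimates above show that the last sum differs by $O(\ep|\log\ep|^{1/2})\|\Theta\|_{W^{1,2}}$ from
\[
B_\ep(\Psi,\Theta):=2\pi\rho\sum_k\Big(\<[\Psi_2]_{A_k},[\Theta_1]_{A_k}\>+\<[\Psi_1]_{A_k},[\Theta_2]_{A_k}\>\Big).
\]
The forms $B_\ep$ are uniformly bounded on $L^2\times L^2$. Because $2\pi\rho=(1+o(1))\int_{Q_k}m$, they converge to $\int_Sm(\<\Psi_2,\Theta_1\>+\<\Psi_1,\Theta_2\>)$ for continuous arguments, hence for all fixed arguments in $L^2$.

Thus each distribution $D_0\Psi^\ep_i$ is the sum of a term bounded in $L^2$ and a term tending to zero in $W^{-1,2}$. By ellipticity and Rellich's theorem, $\Psi^\ep$ is precompact in $L^2$. Passing to the limit in Green's formula proves the claim.
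\end{proof}

Let $w_\ep^2\gamma_\ep$ be smooth metrics on $S_\ep$, with $w_\ep$ uniformly bounded and $w_\ep\to w$ in measure. Near $C_k$ one may take for $w_\ep$ a multiple of $1+\rho^2/|z|^2$. Since $\cD^{-1}$ is compact, $w_\ep^{1/2}\cD_\ep^{-1}w_\ep^{1/2}$ converges in norm to $w^{1/2}\cD^{-1}w^{1/2}$. So the eigenvalues converge, with multiplicities, to those of $\cD\Psi=\lambda w\Psi$. The normalized eigenspinors $\Psi^\ep=\lambda_\ep\cD_\ep^{-1}w_\ep\Psi^\ep$ subconverge in $L^2$ to solutions of this equation.

\subsection{Thin perforated shells}

Let $V_1,V_2$ be positive smooth functions on $S$. Put $m=(V_1+V_2)/2$, $F=V_1-V_2$ and $\varsigma=1$. Then $\cD$ is invertible, because
\begin{equation}\label{invertible}
\re\big(\cD(\Psi_1,\Psi_2),(\Psi_2,\Psi_1)\big)=\int_Sm|\Psi|^2 .
\end{equation}
Its spectrum is symmetric, since it anticommutes with $\omega\oplus(-\omega)$. The map $\mathcal R(\Psi_1,\Psi_2)=(\omega\Psi_2,\omega\Psi_1)$ commutes with $\cD$ and $\cD_\ep$, and exchanges even and odd spinors. Let $\lambda$ be the first positive eigenvalue of $\cD$, and let $E\neq\emptyset$ be the set of its even eigenspinors of unit norm. Put
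\[
I(\Psi):=\int_SF\big(|\Psi_1|^2-|\Psi_2|^2\big).
\]

\begin{proposition}\label{Shell}
There are compact connected spin $3$-manifolds with positive scalar curvature and connected boundaries $\Sigma^i$, of mean curvature $2V^i>0$, such that the following holds for every continuous nondecreasing function $f$ on $(0,\infty)$.
\begin{enumerate}
\item We have $\lambda_1(\Sigma^i)\to\lambda$, $|\Sigma^i|\to2|S|$,
\[
\liminf\min V^i\geq\min_S\min(V_1,V_2),\quad\liminf\int_{\Sigma^i}f(V^i)\geq\int_S\big(f(V_1)+f(V_2)\big).
\]
\item If $I>0$ on $E$, then for any first eigenspinors $\psi^i$,
\[
\liminf\int_{\Sigma^i}f(V^i)|\psi^i|^2\geq\min_{\Psi\in E}\int_S\big(f(V_1)|\Psi_1|^2+f(V_2)|\Psi_2|^2\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: the domain.} Fix a smooth nonincreasing function $\chi$ with $\chi(t)=1-t$ for $t\leq1/2$ and $\chi(t)=0$ for $t\geq3/4$. In each flat disc let $r$ be the distance to $x_k$, and put $\mathfrak f(r)=\tau\chi(r/\ep)$. The equation $\mathfrak f(r)=r$ has the solution $r_0=\tau/(1+\tau/\ep)$. For $r\geq r_0$ define $\vartheta\in[0,\pi/2]$ and $U$ by
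\[
\sin\vartheta=\frac{\mathfrak f(r)}r,\qquad U(r)=\int_{r_0}^r\tan\vartheta .
\]
The number $\delta:=U(\ep)$ is comparable to $\ep^2|\log\ep|$. Extend $U$ by $\delta$ outside the discs. Let $\Omega\subset S\times\mathbb R$ be the set $\{|y|\leq U\}$ over the complement of the discs $\{r<r_0\}$.

The boundary of $\Omega$ is smooth. Indeed, at a waist the profile solves $(dr/dy)^2=r^2/\mathfrak f^2-1$, whose right-hand side has a simple zero at $r_0$. For the metric $\gamma_\ep+dy^2$, the outer normal and the mean curvature are
\[
N=-\sin\vartheta\,e_r\pm\cos\vartheta\,\partial_y,\qquad H^0=-\mathfrak f'(r)/r\geq0 .
\]

{\it Step 2: the boundary Dirac operator.} Each half of a neck has a conformal coordinate $z$, with the same polar angle and $|z|=r/w$, where
\[
w(r)=\exp\int_r^\ep\Big(\frac1{\sqrt{t^2-\mathfrak f(t)^2}}-\frac1t\Big)dt .
\]
The induced metric is $w^2|dz|^2$. We have $\mathfrak f\leq r_0$ on $[r_0,\ep]$, $\mathfrak f(r_0t)/r_0\to1$ for fixed $t$, and $\int_1^\infty((t^2-1)^{-1/2}-t^{-1})dt=\log2$. Hence $1\leq w\leq2$, $w\to1$ in measure, and $w(r_0)\to2$. So $\partial\Omega$ is conformal to $S_\ep$, with $\rho=r_0/w(r_0)=(1+o(1))\tau/2$.

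Identify the spinors of $S\times\mathbb R$ with those of $S$ so that $\cl(X)=\partial_y\cdot X\cdot$. On the upper and lower sheets, the conformal identification of spinors is
\[
\psi=w^{-1/2}\exp\big(\tfrac\vartheta2e_r\cdot\partial_y\big)\Psi_1,\qquad\psi=w^{-1/2}\exp\big(-\tfrac\vartheta2e_r\cdot\partial_y\big)\Psi_2 .
\]
Indeed, these rotations fix the angular direction and send $\partial_y$, respectively $-\partial_y$, to $N$. The boundary Dirac operator becomes $D_\ep\oplus(-D_\ep)$. Continuity of $\psi$ at $\vartheta=\pi/2$ is exactly \eqref{transmission}.

{\it Step 3: the metric.} Fix a small $\theta>0$. Let $\widehat H$ be the function on $S$ obtained by multiplying $H^0$ by a cutoff function of $r/\ep$, equal to $0$ for $r\leq\theta\ep$ and to $1$ for $r\geq2\theta\ep$. Its integral over each cell is $2\pi\tau(1-\theta')$, for a constant $\theta'\in[\theta,2\theta]$. The function
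\[
b:=2(1-\theta')m-\widehat H
\]
satisfies $|\nabla^lb|=O(\ep^{-l})$ for $l\leq2$, and its mean over each cell is $o(1)$.

Solve $v_0-\delta\Delta v_0=b$ on $(S,\gamma_\ep)$. The maximum principle and elliptic estimates give $v_0=O(1)$ and $|\nabla v_0|=O(\delta^{-1/2})$. In fact $v_0\to0$ uniformly. To see this, dilate lengths by $\delta^{-1/2}$ about any sequence of points. The cells shrink to points because $\ep^2/\delta\to0$, so $b$ tends weakly to zero. Any limit of $v_0$ is then a bounded solution of $\Delta v=v$ on $\mathbb R^2$, and so it vanishes.

We equip $\Omega$ with the metric $(1+v/4)^4(\gamma_\ep+dy^2)$, where
\[
v:=v_0+\frac{y^2}{2\delta}\big(b-\|v_0\|_\infty-\ep\big)+yF .
\]
Then $v\to0$ uniformly, and $\Delta v\leq-\ep/\delta+C\delta/\ep^2\to-\infty$. So the scalar curvature is positive for small $\ep$. The new mean curvature is $(1+v/4)^{-3}\big((1+v/4)H^0+\partial_Nv\big)$. The horizontal gradient of $v$ is $o(1/\ep)$, and $\sin\vartheta\leq\tau/r$. We distinguish two regions.
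\begin{itemize}
\item Outside the discs $\{r<\theta\ep\}$, $H^0$ is bounded, and $|y|/\delta\to1$ and $\vartheta\to0$ uniformly. Thus $\partial_Nv=b\pm F+o(1)$. As $H^0\geq\widehat H$, the mean curvature is at least $2(1-\theta')m\pm F-o(1)$.
\item Inside these discs, $H^0=\tau/(\ep r)\geq\tau/(\theta\ep^2)$ and $b\geq0$. Thus $\partial_Nv\geq-o(1)H^0-\|F\|_\infty$. If $\theta$ was chosen small, the mean curvature exceeds $2\max(V_1,V_2)$.
\end{itemize}
Since $2m+F=2V_1$ and $2m-F=2V_2$, half the mean curvature on the sheet number $l$ is at least $V_l-2\theta\max m-o(1)$.

{\it Step 4: the eigenspinors.} The conformal factor of the boundary metric $\gamma'$ is bounded and tends to $1$ in measure. By Section \ref{LimitOp}, $\lambda_1(\gamma')\to\lambda$, and first eigenspinors subconverge in $L^2$ to eigenspinors of $\cD$ for $\lambda$.

Assume that $I>0$ on $E$. We claim that all first eigenspinors of $\gamma'$ are even for small $\ep$. Otherwise, as $\cT$ preserves the eigenspace, there are odd ones $\psi'$ along a sequence, with an odd limit $\Psi'$. Let $\gamma''$ be the boundary metric obtained by omitting the term $yF$ from $v$. It is invariant under $y\mapsto-y$, so $\mathcal R$ preserves its eigenspaces. Hence it has an even first eigenspinor $\psi$, which subconverges to some $\Psi\in E$.

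Now $\gamma'=e^{2u}\gamma''$ with $u=(1+o(1))yF/2$. So $2u/\delta$ is bounded and tends in measure to $F$ on the upper sheet and to $-F$ on the lower one. Dividing \eqref{monotone} by $\delta/2$ gives $I(\Psi')\geq I(\Psi)>0$. But $\mathcal R\Psi'\in E$, so $I(\Psi')=-I(\mathcal R\Psi')<0$. This contradiction proves the claim.

Both assertions now follow from Step 3, by letting $\ep\to0$ and then $\theta\to0$ along a diagonal sequence.
\end{proof}

\section{Proof of Theorem \ref{Optimal}}\label{ProofOptimal}

Multiply the manifolds of Proposition \ref{Shell} by a flat $(n-3)$-torus of unit volume, with the spin structure that admits parallel spinors. The square of the boundary Dirac operator is the sum of the squares on the two factors. So $\lambda_1$ is unchanged, and the density of a first eigenspinor is a convex combination of densities of first eigenspinors of $\Sigma^i$.

Next apply Lemma \ref{Minimal} of Appendix \ref{AppMinimal}. Under a uniformly small conformal change $e^{2u}$, the operator $e^{u/2}\D^{-1}e^{u/2}$ is close to $\D^{-1}$ in norm. So $\lambda_1$ changes little, and every new first eigenspinor is $L^2$-close to an old one. Consequently, for each given $f$, Proposition \ref{Shell} holds with $\Sigma^i$ the boundaries of manifolds as in Theorem \ref{Optimal} and $V^i$ their functions $V$. It remains to choose $S$, $V_1$ and $V_2$.

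\subsection{Exponents between zero and one}

Let $0<p<1$, and define $\bar s,\bar c,\bar P$ as in Section \ref{Positive}. The function maximized in \eqref{cp} is $1+\frac{q-1}2s^2+O(s^4)$, so $0<\bar s<1$ and $\fc_p<1$. Take the round sphere of radius $1/\bar s$ and the constants
\[
V_1=\bar c\,(1+\bar s)^q/\bar P,\qquad V_2=\bar c\,(1-\bar s)^q/\bar P .
\]
Then $m=\bar c$. The eigenvalues of $\cD$ are $\pm\sqrt{\bar c^2+\xi^2}$, where $\xi$ runs over the nonzero integer multiples of $\bar s$. Thus $\lambda=1$. The elements of $E$ have $\xi=\bar s$, so $\|\Psi_1\|^2=(1+\bar s)/2$ and $\|\Psi_2\|^2=(1-\bar s)/2$. Hence $I>0$ on $E$. Since $1+pq=q$,
\[
V_1^p\|\Psi_1\|^2+V_2^p\|\Psi_2\|^2=\bar c^{\,p}\bar P^{1-p}=\fc_p^{-p}.
\]
This proves (1) for $0<p<1$.

\subsection{Exponents at least one}

Fix $a>0$. We first need a symmetric surface $B$ whose eigenvalues are $\pm1$ and numbers of modulus greater than $a+2$, with even eigenspinors for $-1$ and odd ones for $1$.

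Apply Lemma \ref{Gluing} to the unit sphere with $\varsigma=-1$ and $m=1-\mu$, for a small $\mu>0$. The limit eigenvalues are $\xi\pm(1-\mu)$, with $\xi$ a nonzero integer. Only $\pm\mu$ lie in $[-1,1]$. Both have multiplicity two, and they have opposite parities. On a spin surface multiplicities are even and the spectrum is symmetric. So, for small $\ep$, the surface $S_\ep$ is a suitable $B$ after rescaling and replacing $\cT$ by $-\cT$.

Now let $S=B_\ep$ be obtained by gluing two copies $X,Y$ of $B$, with $\varsigma=-1$ and the constant $\sqrt2$ in place of $m$. Let $L_\ep$ be its operator. By Lemma \ref{Gluing}, $L_\ep^{-1}\to L^{-1}$ in norm, where
\[
L=\begin{pmatrix}D_B&\sqrt2\\ \sqrt2&D_B\end{pmatrix}.
\]
Choose smooth metrics $w^2\gamma_\ep$ and $w'^2\gamma_\ep$ on $S$, with $w,w'$ uniformly bounded, such that $w\to1_X$ and $w'\to1_Y$ in measure. Give $S$ the first metric, and put
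\[
V_1=a+2w'/w,\qquad V_2=a .
\]
The eigenvalue equation for the operator $\cD$ of Proposition \ref{Shell} reads
\[
\begin{pmatrix}L_\ep&aw+w'\\ aw+w'&-L_\ep\end{pmatrix}\Psi=\lambda w\Psi .
\]
The off-diagonal entries converge strongly to $a1_X+1_Y$, and $L^{-1}$ is compact. The limit matrix is invertible, as in \eqref{invertible}. Factoring out $L_\ep\oplus(-L_\ep)$, we see that the inverses of these matrices converge in norm. So eigenvalues and eigenspinors converge as in Section \ref{LimitOp}.

Let $x_l,y_l$ be the components of a limit $\Psi_l$ on $X,Y$. On the $\xi$-eigenspace of $D_B$ the limit equations are
\begin{align*}
\xi x_1+\sqrt2y_1+ax_2&=\lambda x_1,&\sqrt2x_1+\xi y_1+y_2&=0,\\
-\xi x_2-\sqrt2y_2+ax_1&=\lambda x_2,&-\sqrt2x_2-\xi y_2+y_1&=0,
\end{align*}
with the normalization $\|x_1\|^2+\|x_2\|^2=1$. Eliminating $y_1,y_2$ gives
\[
\begin{pmatrix}d_\xi&e_\xi\\ e_\xi&-d_\xi\end{pmatrix}\begin{pmatrix}x_1\\x_2\end{pmatrix}=\lambda\begin{pmatrix}x_1\\x_2\end{pmatrix},\qquad d_\xi=\xi\frac{\xi^2-1}{\xi^2+1},\quad e_\xi=a+\frac2{1+\xi^2}.
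\]
For $\xi=\pm1$ the eigenvalues are $\pm(a+1)$. For all other $\xi$ we have $|d_\xi|\geq|\xi|-1>a+1$. So the first eigenvalue tends to $a+1$.

A limit of elements of $E$ is even, so it has $\xi=-1$. Then $x_1=x_2$, $y_1=\sqrt2x_1$ and $y_2=0$, and thus $\|y_1\|=1$. Uniformly on $E$, we get $I\to2$ and
\[
\int_S\big(V_1|\Psi_1|^2+V_2|\Psi_2|^2\big)w\,d\mu_{\gamma_\ep}=a+2\int_Sw'|\Psi_1|^2d\mu_{\gamma_\ep}\longrightarrow a+2 .
\]
Proposition \ref{Shell} and a diagonal argument give a sequence with $\lambda_1\to a+1$, $\liminf\min V\geq a$ and $\liminf\cM_1\geq a+2$. By \eqref{linear}, these two quantities converge to $a$ and $a+2$. This proves (2). Letting $a\to0$ proves (1) for $p=1$.

Finally, $\int_Yw|\Psi_1|^2\to0$ while $\int_YV_1w|\Psi_1|^2\to2$. By H\"older's inequality, $\int_YV_1^pw|\Psi_1|^2\to\infty$ for $p>1$. This completes the proof of (1).

\subsection{Unweighted means}

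Let $S$ be conformal to the unit sphere, with the round metric on two fixed antipodal caps. Take $V_1=V_2\geq1$, equal to $1$ on two fixed smaller caps and to a constant $K$ outside the larger ones. A fixed test spinor supported in a small cap bounds $\lambda$ from above, independently of $K$ and of the metric outside the caps.

For any real $p$, the unweighted $L^p$ mean of $V_1$ tends to $K$ as $|S|\to\infty$. Since $K$ is arbitrary, Proposition \ref{Shell}(1) gives the second part of (3). The first part is the case $p=1$, because $\int_\Sigma V=(n-1)\omega_{n-1}\mathcal C_g(\Sigma,M)$ for a minimal boundary. \qed

\appendix

\section{Proof of Lemma \ref{Weight}}\label{AppWeight}

Put $z=s^2$ and $c=\sqrt{1-z}$, and write $s=\tanh w$. Then
\[
P=\frac{\cosh qw}{\cosh^qw},\qquad-\frac{dP}{dc}=\frac{q\sinh((q-1)w)}{\sinh w\,\cosh^{q-1}w}.
\]
The last expression is nonincreasing in $w$. This is clear for $q\leq2$. For $2\leq q\leq3$, its logarithmic derivative is at most $2\coth2w-\coth w-\tanh w=0$. So $P$ is a concave function of $c$. At the interior maximum point $\bar s$ we have
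\begin{equation}\label{critical}
-\frac{dP}{dc}=(q-1)\frac{\bar P}{\bar c}.
\end{equation}
Inequality \eqref{tangent} says that $P$ lies below its tangent line at this point.

We turn to admissibility. For $r<1$ we have $r^2=(1-c)/(1+c)$ and $x=2czT_z/T$, where the subscript denotes $d/dz$. Also $O=\sum_{k\geq0}\binom q{2k+1}z^k$.

{\it The case $2\leq q\leq3$.} The coefficients of $O$ are nonnegative, so $0\leq O_z\leq O_z|_{z=1}=2^{q-3}(q-2)\leq q-2$. By \eqref{critical},
\[
\cosh q\bar w=\frac{q\sinh((q-1)\bar w)}{(q-1)\sinh\bar w}\geq q .
\]
Put $A=\operatorname{arccosh}q$. The quantity $A^2/(2q)$ increases on $[2,3]$ and is less than $0.52$ at $q=3$. Since $P$ increases with $w$ and $\cosh t\leq e^{t^2/2}$, we get $\bar P\geq qe^{-A^2/(2q)}\geq0.59q$. The polynomial $0.59q^2-3.25q+4.5$ has no real root, so $q(\bar P-1)>\frac94(q-2)$. As $z(1+4c)\leq9/4$, we obtain on all of $[0,1]$
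\[
T\geq q(\bar P-1)-(q-2)z>4cz(q-2)\geq 4cz|T_z| .
\]
Thus $T>0$, $x\leq0$ and $\inf x>-1/2$. So \eqref{admissible} holds with $\kappa=1$.

{\it The case $1<q<2$.} Here $T=T_0+\sum_{k\geq1}a_kz^k$, with $T_0=q(\bar P-1)>0$, $a_k=-\binom q{2k+1}>0$ and
\[
\frac{a_{k+1}}{a_k}\leq\frac{2k(2k+1)}{(2k+2)(2k+3)}.
\]
Compare with $G(z)=1-\sqrt{1-z}-z/12=\sum_{k\geq1}b_kz^k$. We have $b_2/b_1=3/10$, and $b_{k+1}/b_k=(2k-1)/(2k+2)$ for $k\geq2$. So $a_k/b_k$ is nonincreasing, and Chebyshev's sum inequality gives
\[
\frac{2czT_z}{T-T_0}\leq\frac{2czG'}G=\frac{(1+c)(12-2c)}{11-c}\leq X:=\frac{6+4c}5 .
\]
Hence $0\leq x\leq X(T-T_0)/T\leq2$.

If $n\leq4$, take $\kappa=4/3$. The last condition in \eqref{admissible} becomes $9x^2r^2\leq8(1+x)(2-x)$, and it suffices to check it for $x=X$. Using $2-X=\frac45(1-c)$ and $1+c=(5X-2)/4$, it reduces to $(5X-4)(X-4)\leq0$. This is true since $6/5\leq X\leq2$.

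If $p\geq1/3$, that is $q\geq3/2$, take $\kappa=1$. The coefficients of $P$ as a series in $z$ are nonnegative, so $P_z\geq q(q-1)/2$ and $P\leq1+zP_z$. At $\bar z=\bar s^2$, \eqref{critical} then gives
\[
\frac{2(1-\bar z)}{q-1}=\frac{P}{P_z}\leq\bar z+\frac2{q(q-1)},\qquad\text{so that}\qquad\bar z\geq\frac{2(q-1)}{q(q+1)} .
\]
Therefore $T_0\geq q(q-1)^2/(q+1)\geq0.15$, whereas $T-T_0\leq q-2^{q-1}<0.1$. It follows that $x\leq X/2$, and
\[
x^2(1+r^2)\leq\frac{2(3+2c)^2}{25(1+c)}\leq1 .
\]
This is the last condition in \eqref{admissible}. \qed

\section{From mean convex to minimal boundaries}\label{AppMinimal}

The following construction goes in the opposite direction to the conformal compactification used in \cite{MMT,R1}.

\begin{lemma}\label{Minimal}
Let $\Omega$ be a compact connected spin $n$-manifold with positive scalar curvature. Assume that its boundary $(\Sigma,\gamma)$ has mean curvature $H>0$. Then the spin manifold $\Sigma$ is the minimal boundary of a sequence of complete, spin, asymptotically flat manifolds with one end and nonnegative scalar curvature, such that the induced metrics are $e^{2u_i}\gamma$, and $u_i\to0$ and $V\to H/2$ uniformly.
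\end{lemma}

\begin{proof}
Let $c_n=2\frac{n-1}{n-2}$ and let $N$ be the outer normal. Denote by $G_x$ the positive Green function of $-\Delta$ with pole $x$ and boundary condition
\begin{equation}\label{Robin}
c_n\partial_Nu+Hu=0 .
\end{equation}

{\it Choice of poles.} Take a defining function $t\geq0$ for $\Sigma$ with $|\nabla t|=H/c_n$ on $\Sigma$. Let $\chi$ satisfy $\chi(0)=0$, $\chi'(0)=1$ and $\chi''\leq-K\chi'$, with $\chi'\geq0$ supported near $0$. For large $K$, the function $u_0=1+\chi(t)$ is superharmonic, equals $1$ on $\Sigma$ and satisfies \eqref{Robin}. Approximate $-\Delta u_0$ in $L^{2n}$ by a nonnegative function supported in the interior, and then approximate its Green integral by Riemann sums. We find interior points $x_l$ and numbers $a_l>0$ such that the finite sum $u_*=\sum a_lG_{x_l}$ is as close to $1$ in $C^{1,1/2}(\Sigma)$ as we wish.

{\it Reduction to one pole.} Let $Z$ be an $n$-sphere with nonnegative scalar curvature, flat near a point $o$ and with positive scalar curvature on some open set. The boundary of a smooth convex body with a flat face will do. We use the connected sum construction of Gromov and Lawson \cite{GL}. In an arbitrarily small ball of positive scalar curvature, it produces a round cylindrical end of any sufficiently small radius, keeping the scalar curvature positive. Join each ball $B(x_l,r)$ to $Z$ in this way, by cylinders of a common cross-sectional area $\sigma$ and of lengths $L/a_l$. The resulting manifold $(\Omega',g')$ has nonnegative scalar curvature, and the spin structure extends to it.

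On $\Omega'$ let $u>0$ solve $-\Delta u=(\sum a_l)\delta_o$ with \eqref{Robin}. Let $F_l$ be its flux through the $l$-th cylinder, so that $\sum F_l=\sum a_l$. We claim that $F_l\to a_l$ as $L\to\infty$.

Since $\int_\Sigma Hu=c_n\sum a_l$, Harnack's inequality bounds $u$ locally on the part coming from $\Omega$. The mean of $u$ over the cross-sections is affine along each cylinder. At the end near $Z$ it therefore equals $LF_l/(a_l\sigma)+O(1)$. Positivity of $u$ gives $\liminf F_l\geq0$, so the $F_l$ are bounded. Hence $u/L$ subconverges on the manifold $Z$ with infinite cylindrical ends, away from $o$, to a nonnegative harmonic function. This punctured manifold is parabolic, so the limit is constant. The ratios $F_l/a_l$ thus have a common limit, which must be $1$.

Let $L\to\infty$ and then $r\to0$. The function $u$ subconverges on $\Omega\setminus\{x_l\}$ to a positive harmonic function with flux $a_l$ at $x_l$ and satisfying \eqref{Robin}. By B\^ocher's theorem this limit is $u_*$. The convergence is smooth near $\Sigma$.

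{\it The asymptotically flat metric.} On $M=\Omega'\setminus\{o\}$ put $g=u^{4/(n-2)}g'$. This metric is complete and has nonnegative scalar curvature. It is asymptotically flat because $g'$ is flat near $o$. Its boundary is minimal by \eqref{Robin}. Its capacity potential is $\phi=v/u$, where $v$ is harmonic on $\Omega'$ and $v=u$ on $\Sigma$. Thus
\[
2V=u^{-\frac2{n-2}}\Big(H+c_n\frac{\partial_Nv}u\Big).
\]
The functions $v$ are uniformly bounded. By removal of singularities, they converge smoothly near $\Sigma$ to the harmonic extension of $u_*|_\Sigma$ to $\Omega$. By the Schauder estimates on $\Omega$, the normal derivative of this extension is as small as we wish. The lemma follows.
\end{proof}

\end{document}
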